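# Weak links in series: sub-ballistic dynamics of the kicked quasiperiodic Ising chain at every driving frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics on short chains suggest that a kicked Ising chain resists thermalization once its quasiperiodic transverse field has zeros. We prove suppression of the dynamics in the infinite interacting chain, at every driving frequency and coupling strength. The Lieb–Robinson velocity vanishes throughout an explicit family of tongues, which includes the reported critical region and further regions created by the drive. After $n$ periods the light cone has radius $O(n/\ln n)$ in the tongues, and $O(\sqrt n)$ on lines that include the reported Widom-like and crossover lines. The main tool is a Lieb–Robinson bound in which inverse couplings add like resistances in series. It is optimal up to a constant factor for every sequence of couplings, and it settles the marginal case left open by Baldwin, Ehrenberg, Guo and Gorshkov. We also bound entanglement growth and autocorrelations, and show that the chain never relaxes for a topologically generic set of parameters in the tongues.

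***Introduction.–*** A periodically driven interacting system is normally expected to heat up and forget its initial state. Besides many-body localization (MBL), a many-body critical (MBC) phase has been proposed as a way for quasiperiodic chains to avoid thermalization [1,2]. Paul, Roy and Mishra [3] reported such a phase in a kicked Ising chain at moderate frequency, using chains of at most 16 spins. They attributed it to near-zeros of the transverse field and found two lines of especially slow dynamics. Whether any of this survives in the infinite chain was not established.

Analytical work on related models includes a solvable hierarchical MBC model [4] and a finite barrier construction for weakly coupled quasiperiodic chains [5]. The closest result is the Lieb–Robinson theory of weak links by Baldwin *et al.* [6], which supports the coarse-grained picture of Nahum, Ruhman and Huse [7]. If a fraction $\sim u^\alpha$ of the bonds is weaker than $u$, it gives the dynamical exponent $\max(1,1/\alpha)$.

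A simple zero of a quasiperiodic coupling produces the marginal value $\alpha=1$. The estimate of Ref. [6] selects $k$ bonds and multiplies the product of their strengths by $(4t)^k/k!$. When the $k$th weakest of $\ell$ bonds has strength of order $k/\ell$, this gives $(Ct/\ell)^k$, an ordinary linear cone. Even for independent random couplings, Ref. [6] left open whether a signal can reach infinitely many sites ballistically at $\alpha=1$.

In this work we show that the delays caused by all links add, whatever their strengths and arrangement. This answers that question and yields a rigorous diagram of light cones for the model of Ref. [3].

***Model.–*** Let $X_j,Y_j,Z_j$ be Pauli matrices. The Floquet operator is $U=DK$, with

$$
D=e^{-\frac{iT}{2}\sum_j(JZ_jZ_{j+1}+h_jZ_j)},\qquad K=e^{-\frac{iT}{2}\sum_jg_jX_j},
$$

$$
h_j=\lambda\cos2\pi(x+jb),\qquad g_j=\mu+\delta\cos2\pi(x+jb).
$$

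Here $b=(\sqrt5-1)/2$, $x\in\mathbb R/\mathbb Z$ is the phase, and $T,\delta>0$. For a local operator $A$, the evolved operator $A(n)=U^{-n}AU^n$ involves finitely many spins. Every calculation can therefore be done in a sufficiently long finite chain, and no constant depends on its length.

The relevant strength of a kick is its distance from a trivial pulse or a perfect spin flip. We define

$$
d(x)=\operatorname{dist}\big(T(\mu+\delta\cos2\pi x),\pi\mathbb Z\big),\qquad d_j=d(x+jb),\qquad \Delta=\operatorname{dist}(\mu T,\pi\mathbb Z).
$$

Fix $0<\eta<1$. The light-cone radius $\ell(n)$ is the least $\ell$ for which $\frac12\|[A(m),B]\|\le\eta$ holds for all $m\le n$, all phases $x$, and all $A,B$ of norm at most one supported on $j\le0$ and $j>\ell$, respectively.

***Phase diagram.–*** Our central result for this model is the following.

**Theorem 1.** For all $J$ and $\lambda$:

(a) If $\delta T<\Delta$, then
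$$\limsup_{n\to\infty}\frac{\ell(n)}n\le e\sqrt{\Delta^2-\delta^2T^2}.$$

(b) If $\delta T>\Delta$ and neither of $(\mu\pm\delta)T$ lies in $\pi\mathbb Z$, then
$$\ell(n)\le\Big(\frac e\kappa+o(1)\Big)\frac n{\ln n},\qquad \kappa=\frac2\pi\sum_{k:\,|k\pi-\mu T|<\delta T}\frac1{\sqrt{\delta^2T^2-(k\pi-\mu T)^2}}.$$

(c) If $(\mu+\delta)T$ or $(\mu-\delta)T$ lies in $\pi\mathbb Z$, then $\ell(n)=O(\sqrt n)$.

These bounds remain true if the Ising couplings and longitudinal fields depend arbitrarily on the site and on the Floquet step. In that larger class, the three orders $n$, $n/\ln n$ and $\sqrt n$ are attained.

The three cases are exhaustive. The kicks therefore force zero velocity exactly in the tongues

$$\delta T\ge\operatorname{dist}(\mu T,\pi\mathbb Z).\tag{1}$$

For $0<\mu T\le\pi/2$, condition (1) reads $\delta\ge\mu$, the boundary observed in Ref. [3]. The Widom-like line $\delta=\mu$ and the crossover line $(\mu+\delta)T=\pi$ found there both belong to case (c). Each corresponds to a double zero of $d(x)$.

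For $\mu T>\pi/2$ the threshold lies below $\mu$. The drive then forbids ballistic spreading even where the transverse field has no zeros. Once $\delta T\ge\pi/2$, the velocity vanishes for every $\mu$, so lowering the frequency further cannot restore ballistic dynamics.

***Analytical results.–*** We first prove a general bound. Let $\cdots\subset\mathcal A_j\subset\mathcal A_{j+1}\subset\cdots$ be unital $*$-algebras on a finite-dimensional Hilbert space, with commutants $\mathcal A_j'$, and let $d_j\ge0$ be arbitrary. Call a piecewise continuous Hamiltonian $H(t)=\sum_jV_j(t)$ *admissible* if

$$V_j(t)=V_j(t)^\dagger\in\mathcal A_{j+1}\cap\mathcal A_{j-1}',\qquad 2\|V_j(t)\|\le d_j.$$

For a nearest-neighbor chain, $\mathcal A_j$ consists of all operators on sites $\le j$, and $V_j$ is the bond $(j,j+1)$. Arbitrary on-site terms are removed by passing to the interaction picture.

For an interval of links $I=[p,q]$, define

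$$F_I(t)=\sup\tfrac12\|[W^\dagger AW,B]\|.$$

The supremum runs over admissible evolutions $W$ of duration $t$, and over $A\in\mathcal A_p$, $B\in\mathcal A_q'$ of norm at most one. Set $F_\emptyset=1$. Each $F_I$ takes values in $[0,1]$, and it is nondecreasing because $H=0$ is admissible.

**Theorem 2 (series law).** Let $R=\sum_{j\in I}1/d_j$ and $R_M=\sum_{j\in I}\min(M,1/d_j)$. For every $M>0$,

$$F_I(t)\le\exp\Big(\frac{et-R_M}{M}\Big),\qquad F_I(t)\le\frac{(1+e)\,t}{R}.\tag{2}$$

*Proof. Step 1: splitting at one link.* Choose $i\in I$ and put $I_-=[p,i-1]$, $I_+=[i+1,q]$. We claim that

$$F_I(t)\le d_i\int_0^tF_{I_-}(t-u)\,F_{I_+}(u)\,du.\tag{3}$$

Let $W_0(t,u)$ be the propagator with $V_i$ deleted. Every remaining term lies in $\mathcal A_i$ or in $\mathcal A_i'$. Hence $A_u=W_0(t,u)^\dagger AW_0(t,u)$ belongs to $\mathcal A_i$.

Put $\Gamma(u)=W(u,0)^\dagger A_uW(u,0)$. Then $\Gamma(t)=W^\dagger AW$, the operator $\Gamma(0)=A_0$ commutes with $B$, and

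$$\Gamma'(u)=\mathrm i\,W(u,0)^\dagger[V_i(u),A_u]\,W(u,0).$$

Since $V_i\in\mathcal A_{i-1}'$, we have $\|[V_i(u),A_u]\|\le d_iF_{I_-}(t-u)$. This commutator belongs to $\mathcal A_{i+1}$, so

$$\tfrac12\|[\Gamma'(u),B]\|\le d_iF_{I_-}(t-u)F_{I_+}(u).$$

Integration gives (3).

*Step 2: Laplace transforms.* Away from countably many points, $F_I$ is the distribution function of a random variable $\tau_I\in[0,\infty]$. For $s>0$ set

$$m_I(s)=s\int_0^\infty e^{-st}F_I(t)\,dt=\mathbb E\,e^{-s\tau_I}.$$

Equation (3) and Jensen's inequality give, respectively,

$$m_I(s)\le\frac{d_i}{s}\,m_{I_-}(s)\,m_{I_+}(s),\qquad m_I(s)\le m_I(s_*)^{s/s_*}\quad(0<s\le s_*).\tag{4}$$

The second inequality carries a delay found on a short time scale to every longer time scale without loss.

*Step 3: induction on the weakest link.* Put $r_j=\min(M,1/d_j)$ and $r(I)=\sum_{j\in I}r_j$. We prove by induction on $|I|$ that

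$$m_I(s)\le e^{-s\,r(I)/e}\qquad\text{for }0<s\le e/\max_{j\in I}r_j.\tag{5}$$

For the empty interval, $m_\emptyset=1$ for all $s$. Otherwise choose $i$ with the largest $r_i$ and set $s_*=e/r_i$. The induction hypothesis applies to both $I_\pm$ at $s_*$. Moreover, $d_i/s_*\le e^{-1}=e^{-s_*r_i/e}$. The first inequality in (4) therefore gives (5) at $s_*$, and the second extends it to all smaller $s$.

Markov's inequality gives $F_I(t)\le e^{st}m_I(s)$. Taking $s=e/M$ proves the first bound in (2).

*Step 4: the second bound.* Keep the same $i$, and take $\tau_{I_-}$ and $\tau_{I_+}$ independent. The integral in (3) equals $\mathbb E(t-\tau_{I_-}-\tau_{I_+})_+$, which is at most $t\,\mathbb P(\tau_{I_-}+\tau_{I_+}\le t)$. For $et<R_M$, Eq. (5) at $s_*$ gives

$$F_I(t)\le\frac{et}{r_i}\,e^{-(R_M-et)/r_i}\le\frac t{R_M-et},$$

where we used $ue^{-u}\le1/e$. Thus $F_I(t)\le(1+e)t/R_M$ for $t\le R_M/(1+e)$. For larger $t$ this is trivial. Let $M\to\infty$. ∎

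In a nearest-neighbor chain, the successive swaps of Ref. [6] transmit a state perfectly in time $\pi R$. The shortest time needed to reach $F_I\ge\eta$ thus lies between $\eta R/(1+e)$ and $\pi R$, for every sequence of couplings. For uniform bonds of norm $h$, Eq. (2) recovers the velocity $2eh$ of Chen and Lucas [8]. An inhomogeneous light cone for a single hopping particle is derived in Ref. [9].

**Corollary.** Suppose the bond norms are bounded by a stationary ergodic sequence $J_j$. Almost surely, for every $v>2e/\mathbb E[1/J_1]$ there is $c>0$ with $F_{[1,\ell]}(\ell/v)\le e^{-c\ell}$ for all large $\ell$. Ballistic signalling is possible if and only if $\mathbb E[1/J_1]<\infty$.

*Proof.* By the ergodic theorem, $R_M/\ell\to\mathbb E\min(M,1/(2J_1))$ for every integer $M$. Choose $M$ so that this limit exceeds $e/v$, and apply (2). Conversely, swaps achieve the velocity $2/(\pi\,\mathbb E[1/J_1])$. ∎

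At $\alpha=1$ the expectation diverges, so no subsequence of sites can be reached ballistically. This answers the question of Ref. [6].

*Proof of the upper bounds in Theorem 1.* The Ising bonds need not be weak, so we place the links on the sites. Let $\mathcal A_j$ be generated by $Z_j$ and all operators on sites $<j$. Then $X_j\in\mathcal A_{j+1}\cap\mathcal A_{j-1}'$. Write $g_jT/2=k_j\pi/2+\epsilon_j$ with $k_j\in\mathbb Z$ and $|\epsilon_j|=d_j/2$. Then

$$U=U_0\,e^{-i\sum_j\epsilon_jX_j},\qquad U_0=D\prod_j(-iX_j)^{k_j}.$$

Every term in the exponent of $D$ either lies in $\mathcal A_j$ or commutes with it. Conjugation by a Pauli string also preserves $\mathcal A_j$. Hence $U_0$ preserves every $\mathcal A_j$ and every $\mathcal A_j'$.

It follows that $U^n=U_0^nW$, where $W$ is generated by the admissible terms $V_j(t)=\epsilon_jU_0^{-m}X_jU_0^m$ for $m\le t<m+1$. Also $U_0^{-n}AU_0^n\in\mathcal A_1$ and $B\in\mathcal A_\ell'$. Therefore

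$$\tfrac12\|[A(n),B]\|\le F_{[1,\ell]}(n).$$

The same argument applies when $D$ changes from step to step.

It remains to estimate $R_M$. We use the Denjoy–Koksma inequality [10]: for $f$ of bounded variation on the circle and every Fibonacci number $q$,

$$\Big|\sum_{j=1}^qf(x+jb)-q\int f\Big|\le\operatorname{Var}f.$$

Every $\ell$ is a sum of $O(\ln\ell)$ Fibonacci numbers. The function $f_M=\min(M,1/d)$ has variation $O(M)$, since $d$ has finitely many monotone pieces. Uniformly in $x$,

$$R_M=\ell\int f_M+O(M\ln\ell).\tag{6}$$

Applying the same inequality to the indicator of an arc, with $\ell/2<q\le\ell$, gives a hitting property.

**(H)** Among any $\ell$ consecutive sites, some $x+jb$ lies within $2/\ell$ of any prescribed point of the circle.

(a) For one choice of sign, $\Delta-\delta T\le d(x)\le\Delta\pm\delta T\cos2\pi x$. With $M=1/(\Delta-\delta T)$ this gives $\int f_M\ge(\Delta^2-\delta^2T^2)^{-1/2}$. The claim follows from (2) and (6).

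(b) Each $k$ in the definition of $\kappa$ gives two simple zeros of $d$, with slope $\sigma_k=2\pi\sqrt{\delta^2T^2-(k\pi-\mu T)^2}$. Each zero contributes $(2/\sigma_k)\ln M+O(1)$, so $\int f_M=\kappa\ln M+O(1)$. The choice $M=\ell/\ln\ell$ yields $R_M=(\kappa+o(1))\ell\ln\ell$. For fixed $\varepsilon>0$ and $\ell=\lceil(1+\varepsilon)en/(\kappa\ln n)\rceil$, the first bound in (2) is at most $e^{-c\ln^2n}$ for large $n$.

(c) At $x_*=0$ or $1/2$ we have $d(x_*+y)\le2\pi^2\delta Ty^2$. By (H), $R\ge c\ell^2$, and the second bound in (2) applies. ∎

Optimality is proved in Sec. S1.

***Dynamics.–*** We now turn to the two dynamical quantities studied in Ref. [3]. Let $S(n)$ be the von Neumann entropy across the bond $(0,1)$, starting from any product state. The autocorrelation averaged over Fock states and phases is

$$\mathcal C(n)=\int_0^1\operatorname{tr}[Z_0(n)Z_0]\,dx,$$

where $\operatorname{tr}$ is the normalized trace.

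**Theorem 3.** The entropy bounds below are uniform in the phase and in the initial product state.

(a) Throughout the tongues (1), and for all $J,\lambda$, we have $S(n)=O(n^{1/2})$.

(b) On the lines of Theorem 1(c), and for all $J,\lambda$, there is $c>0$ such that
$$S(n)=O(n^{1/3}),\qquad\sum_{n=0}^N|\mathcal C(n)|\ge c\sqrt N.\tag{7}$$

(c) Fix $\mu>0$, and let $\Omega=\{(\delta,T):\delta>\mu,\ (\mu+\delta)T>\pi\}$ be the region beyond the crossover line. There is a countable dense subset of $\Omega$ on which, for almost every $(J,\lambda)$, Eq. (7) holds and $\ell(n)=O(\sqrt n)$.

The proofs are in Secs. S2 and S3. The entropy bounds implement the minimal-cut picture of Ref. [7]. Part (c) relies on the drive, because it uses perfectly flipped spins as walls.

Part (c) also constrains generic parameters. The inequality $\sum_{n\le N}|\mathcal C(n)|>\sqrt N/\ln N$ is an open condition on $(\delta,T)$. For almost every $(J,\lambda)$, it therefore holds for infinitely many $N$ on a dense $G_\delta$ subset of $\Omega$. On that set $\mathcal C$ is not absolutely summable, so the stretched exponential fitted beyond the crossover line in Ref. [3] cannot be its asymptotic form.

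Finally, relaxation can fail altogether.

**Theorem 4.** Fix $J,\lambda,\mu,T$ with $\Delta>0$. For a dense $G_\delta$ set of pairs $(\delta,x)$ with $\delta T>\Delta$, no $d_j$ vanishes, and yet there are times $n_k\to\infty$ such that
$$\|A(n_k)-A\|\to0\quad\text{for every local operator }A.$$

At these parameters, every state of the infinite chain returns locally to itself at arbitrarily late times. In particular, no Fock state converges to the infinite-temperature state. The proof is in Sec. S4.

***Conclusion.–*** The shortest signalling time through an inhomogeneous chain is, up to constants, the sum of the inverse link strengths. For the kicked quasiperiodic Ising chain, this proves sub-ballistic dynamics at all frequencies and couplings in the tongues (1). It gives the two slow lines of Ref. [3] a common origin, and it shows that the drive extends the slow region to $\delta<\mu$.

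Our results do not establish intermediate level statistics or multifractality, and upper bounds on spreading cannot distinguish MBC from MBL. The optimality statement concerns step-dependent protocols, so a particular periodic drive may be slower. The sets in Theorems 3(c) and 4 are not claimed to have positive measure. Whether the chain eventually thermalizes for almost every parameter remains open.

---

## Supplementary materials

### S1. Optimality of the light cones

We keep the kicks $K$ fixed and choose the diagonal Ising layers freely. Suppose $d_j>0$ for $1\le j\le\ell$. We construct a perfect signal in at most $\pi R+2$ periods.

Consider a two-period block $D'KD''K$. The echo identity $e^{-i\theta X}Ze^{-i\theta X}=Z$ shows that any spin can be left unchanged by inserting $Z$ in both diagonal layers. On a chosen site $j$, with $\theta=g_jT/2$, use instead

$$e^{-i\theta X}e^{-i\chi Z}e^{-i\theta X}=\cos\chi\,e^{-2i\theta X}-i\sin\chi\,Z.$$

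Its off-diagonal entries have modulus $|\cos\chi|\sin d_j$. Up to diagonal factors, the block therefore realizes $e^{-i\beta X_j}$ for any $0\le\beta\le d_j$. Since $d_j\le\pi/2$, the rotation $e^{-i\pi X_j/4}$ costs at most $2\lceil\pi/(4d_j)\rceil\le\pi/d_j$ periods.

Controlled-$Z$ gates are diagonal Ising gates, and adjacent diagonal layers merge. With one extra idle block to carry the rightmost diagonal layer, we obtain

$$W=\mathrm{CZ}_{0,1}\,e^{-i\pi X_1/4}\,\mathrm{CZ}_{1,2}\cdots e^{-i\pi X_\ell/4}\,\mathrm{CZ}_{\ell,\ell+1}$$

in at most $\pi R+2$ periods. Then $W^\dagger X_0W=\pm X_0Y_1\cdots Y_\ell Z_{\ell+1}$, which anticommutes with $X_{\ell+1}$.

In case (a) of Theorem 1, $R\le\ell/(\Delta-\delta T)$. In cases (b) and (c), the set $\{d<u\}$ has measure at most $Cu$ and $C\sqrt u$, respectively. Choose $M=2C\ell$ in case (b) and $M=(2C\ell)^2$ in case (c). At least half of the phases then have $d_j\ge1/M$ for all $1\le j\le\ell$. For one of these phases,

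$$R=R_M\le2\ell\int f_M.$$

This is $O(\ell\ln\ell)$ in case (b) and $O(\ell^2)$ in case (c). All three orders are attained. ∎

### S2. Entanglement growth and autocorrelation

Let $\tilde U$ be obtained from $U$ by setting $\epsilon_j=0$ at one site $j$. It preserves $\mathcal A_j$ and maps $Z_j$ to $\pm Z_j$.

**Lemma.** Suppose $Q$ and $E$ are unitaries supported on an interval $\Lambda\ni j$ of $w$ sites, with

$$Q^\dagger UQ=\tilde UE,\qquad\|E-1\|\le\gamma.$$

Then:

(i) $\|[A(n),B]\|\le4n\gamma$ for $A,B$ of norm at most one supported to the left and right of $\Lambda$.

(ii) $\|Z_j(n)-Z_j\|\le2n\gamma+4\|Q-1\|$ for even $n$.

(iii) If $\Lambda\subset\{1,2,\dots\}$, then $S(n)\le C_w(j+n\gamma)$.

*Proof.* Telescoping gives $\|Q^\dagger U^nQ-\tilde U^n\|\le n\gamma$. This implies (ii). It also implies (i), because $Q$ commutes with $A$ and $B$.

For (iii), duplicate site $j$ by the isometry $\iota:|s\rangle_j\mapsto|s\rangle_j|s\rangle_{j'}$ in the $Z$ basis. Give sites $\le j$ to one party, and $j'$ together with sites $>j$ to the other. Under $\iota$, replace $Z_jZ_{j+1}$ by $Z_{j'}Z_{j+1}$ and $X_j$ by $X_jX_{j'}$. The kick of $\tilde U$ at $j$ is a power of $X_j$ up to a phase, so $\tilde U$ becomes a product unitary between the parties.

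Write $E=e^{-iH_E}$ with $\|H_E\|\le\pi\gamma/2$. It becomes evolution for unit time under $\iota H_E\iota^\dagger$, which acts on $w+1$ qubits. By the small incremental entangling theorem [11], a Hamiltonian $H$ coupling two subsystems changes entanglement at a rate at most $c\|H\|\ln d_{\min}$. Here $d_{\min}$ is the smaller subsystem dimension, $c$ is universal, and arbitrary ancillas are allowed. Each period thus adds at most $C_w\gamma$.

For a product state $\psi$, the entanglement of $\iota Q^\dagger\psi$ is at most $w\ln2$. Neither $Q$ nor $\iota$ changes the reduced state on sites $\le0$. Moving the cut past sites $1,\dots,j$ changes the entropy by at most $j\ln2$. This proves (iii). ∎

*Proof of Theorem 3(a).* Take $Q=1$ and $E=e^{-i\epsilon_jX_j}$. In the tongues, $d$ is Lipschitz and has a zero. By (H), some $1\le j\le\rho$ has $\gamma\le C/\rho$. Thus $S(n)\le C(\rho+n/\rho)$, and we choose $\rho=\lceil\sqrt n\rceil$. ∎

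Call $x_*$ a *quadratic barrier* if, at every phase $x_*+y$ with $y$ small, the Lemma applies at site $0$ on a fixed interval, with

$$\gamma\le Cy^2,\qquad\|Q-1\|\le C|y|.$$

We claim that a quadratic barrier implies (7) and $\ell(n)=O(\sqrt n)$.

Site $j$ at phase $x$ has the same surroundings as site $0$ at phase $x+jb$. By (H), every sufficiently long interval of $\rho$ sites therefore contains a barrier with $\gamma\le C/\rho^2$. Part (i) gives $\ell(n)=O(\sqrt n)$. Part (iii) gives $S(n)\le C(\rho+n/\rho^2)$, which is $O(n^{1/3})$ for $\rho=\lceil n^{1/3}\rceil$.

For the autocorrelation, let $\bar Z=N^{-1}\sum_{m=0}^{N-1}Z_0(2m)$. By (ii), there is $c_0>0$ such that $\|\bar Z-Z_0\|\le1/2$ whenever $|y|\le c_0/\sqrt N$. At these phases $\operatorname{tr}\bar Z^2\ge1/4$, and at all others $\operatorname{tr}\bar Z^2\ge0$. Hence

$$\frac{c_0}{2\sqrt N}\le\int_0^1\operatorname{tr}\bar Z^2\,dx\le\frac2N\sum_{n=0}^{2N}|\mathcal C(n)|.$$

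This proves the claim. A double zero of $d$ is a quadratic barrier with $Q=1$, so Theorem 3(b) follows. ∎

### S3. Quadratic barriers beyond the crossover line

To prove Theorem 3(c), we enclose a weakly kicked spin in a finite cavity and remove its kick by one Schrieffer–Wolff step [12].

*Choice of parameters.* For integers $0<m_0<m_1$, impose

$$\cos2\pi m_0b=-\mu/\delta,\qquad\cos2\pi m_1b=(\pi/T-\mu)/\delta.$$

The right-hand sides define a homeomorphism from $\Omega$ onto $\{(u,u'):-1<u<0,\ u<u'<1\}$. The left-hand sides are dense in $[-1,1]^2$. The solutions therefore form a countable dense subset of $\Omega$.

Fix one solution and put $x_*=m_0b$. At this phase $g_0=g_{-2m_0}=0$ and $g_{m_1-m_0}T=\pi$. Let $p<0<q$ be the nearest sites on either side of $0$ with $d_p=d_q=0$.

Let $\mathcal B$ be the algebra generated by $Z_p$, $Z_q$ and all operators on $p<j<q$. The layer $D$ preserves $\mathcal B$ at every phase, and $K$ preserves it at $x_*$. Let $\Phi$ be the map $A\mapsto U^\dagger AU$ on $\mathcal B$ at $x_*$. It fixes $Z_0$, so it preserves the subspace $\mathcal B_-$ of operators that anticommute with $Z_0$.

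*Absence of resonance.* The determinant of $1-\Phi$ on $\mathcal B_-$ is analytic in $(J,\lambda)$. We show that it is not identically zero.

At $J=0$ the spins decouple, and the eigenvalues of $\Phi$ on $\mathcal B_-$ have the form

$$\pm\exp\Big[i\Big(\pm h_0T+2\sum_{p<j<q,\ j\ne0}s_j\omega_j\Big)\Big],\qquad s_j\in\{0,\pm1\},$$

where $\cos\omega_j=\cos(g_jT/2)\cos(h_jT/2)$. For these sites $d_j\ne0$, so $|\cos(g_jT/2)|<1$. Each $\omega_j\in(0,\pi)$ is therefore analytic and even in $\lambda$.

In contrast, $h_0=-\lambda\mu/\delta$ has nonzero derivative. Every eigenvalue thus has nonzero derivative at $\lambda=0$, and none equals $1$ for small $\lambda\ne0$. A nonzero analytic function vanishes only on a null set. Hence $1-\Phi$ is invertible on $\mathcal B_-$ for almost every $(J,\lambda)$. By countability, one exceptional null set serves for all the chosen $(\delta,T)$.

*Removal of the kick.* Let $G\in\mathcal B_-$ solve $G-\Phi(G)=X_0$. By uniqueness, $G$ is Hermitian. At phase $x_*+y$ we have $U=\tilde Ue^{-i\epsilon_0X_0}$ with $\epsilon_0=O(y)$.

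Since $D$ preserves $\mathcal B$ and the kicks act on single sites, $\tilde U^\dagger G\tilde U$ is supported on $[p,q]$. It is smooth in $y$ and equals $\Phi(G)$ at $y=0$. With $Q=e^{i\epsilon_0G}$ we obtain $Q^\dagger UQ=\tilde UE$, where

$$
\begin{aligned}
E&=e^{-i\epsilon_0\tilde U^\dagger G\tilde U}\,e^{-i\epsilon_0X_0}\,e^{i\epsilon_0G}\\
&=1+i\epsilon_0\big(G-\Phi(G)-X_0\big)+O(y^2)=1+O(y^2).
\end{aligned}
$$

Thus $x_*$ is a quadratic barrier, and Sec. S2 completes the proof. ∎

### S4. Recurrence of the infinite chain

We prove Theorem 4 by a Baire category argument, of the kind used for generic spectral properties in Ref. [13].

Let $\mathcal O_N$ be the set of $(\delta,x)$, with $\delta T>\Delta$, for which some $n\ge N$ satisfies $\|A(n)-A\|<1/N$ for all single-site Pauli operators in $[-N,N]$. This set is open, because $A(n)$ depends continuously on the parameters.

To see that it is dense, start from any $(\delta,x)$ and choose $k$ with $|k\pi-\mu T|=\Delta$. The function $d$ vanishes at $\pm z$, where $z\in(0,1/2)$ solves

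$$\cos2\pi z=\frac{k\pi-\mu T}{\delta T}.$$

Since $\Delta>0$, the map $\delta\mapsto z$ is a homeomorphism onto an open interval. Both half-orbits of an irrational rotation are dense. We can therefore choose $p<-N$ and $q>N$ with

$$x+pb\equiv-z+\varepsilon_1,\qquad x+qb\equiv z+\varepsilon_2\pmod 1,$$

where $\varepsilon_1,\varepsilon_2$ are arbitrarily small. Replace $x$ by $x-(\varepsilon_1+\varepsilon_2)/2$, and adjust $\delta$ so that $z$ becomes $z+(\varepsilon_2-\varepsilon_1)/2$. At these nearby parameters, $d_p=d_q=0$.

The finite-dimensional algebra generated by $Z_p$, $Z_q$ and the sites between them is now invariant. The evolution acts on it unitarily for the Hilbert–Schmidt inner product. Arbitrarily large powers of a finite-dimensional unitary come arbitrarily close to the identity. The perturbed parameters thus lie in $\mathcal O_N$, which proves density.

Each set $\{d_j\ne0\}$ is also open and dense. By Baire's theorem,

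$$\bigcap_N\mathcal O_N\ \cap\ \bigcap_j\{d_j\ne0\}$$

is a dense $G_\delta$. At each of its points there are times $n_N\to\infty$ with $A(n_N)\to A$ for every single-site Pauli operator. The evolution is linear, multiplicative and isometric, so the convergence extends to every local operator. ∎
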